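\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{col}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ai}{\operatorname{Ai}}

\title{On the connection constants of the fourth Painlev\'e tau function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generic tau function of the fourth Painlev\'e equation has elementary asymptotics on the eight rays $\arg t\in\frac{\pi}{4}\mathbb Z$, each with an undetermined constant factor. We evaluate the ratios of these factors for all values of the parameters of the equation. They are products of Barnes $G$-functions of the monodromy data. The dependence on the data follows from a Riemann--Hilbert analysis and a differential identity for the Hamiltonian. The remaining numerical factor, $3^{7/24}e^{2\zeta'(-1)-\pi i/24}$, is found from the cubic folding transformation, which interchanges the two kinds of rays.
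\end{abstract}

\tableofcontents

\section{Introduction}

Many distribution functions in random matrix theory, and many correlation functions of solvable lattice models, are tau functions of Painlev\'e equations. A tau function is defined through its logarithmic derivative, the Hamiltonian \cite{JM}. Each of its asymptotic formulas therefore contains a constant factor that local analysis does not determine. The ratio of two such factors is independent of the normalization and is called a connection constant. It is the exponential of a regularized total integral of the Hamiltonian.

This paper concerns the fourth Painlev\'e equation, in the form
\begin{equation}\label{PIV}
(H'')^2=(tH'-H)^2-4\prod_{j=1}^3(H'-m_j),\qquad m_1+m_2+m_3=0 .
\end{equation}
The parameters $m=(m_1,m_2,m_3)$ are complex, and we put $M=m_1^2+m_2^2+m_3^2$. Solutions with $H''\equiv0$ are excluded. Every other solution has the form $H=\tau'/\tau$, where the tau function $\tau$ is entire. The function $i^lH(i^lt)$ solves \eqref{PIV} with parameters $(-1)^lm$, and its tau function is $\tau(i^lt)$. The only critical point is $t=\infty$. There a typical solution is described by elliptic functions, which degenerate on the four coordinate half-axes and, in a different way, on the four diagonals.

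Connection constants were first obtained for special solutions given by determinants, such as the Ising scaling function \cite{Tr} and the sine and Airy gap probabilities \cite{DIK,Eh,Kr}. For generic solutions, the Painlev\'e VI constant was conjectured by Iorgov, Lisovyy and Tykhyy \cite{ILT} and proved by Its, Lisovyy and Prokhorov \cite{ILP}, who also treated the homogeneous Painlev\'e II equation. The sine-Gordon case of Painlev\'e III was solved in \cite{IP1} and Painlev\'e I in \cite{LR}. Formulas for Painlev\'e V were proposed in \cite{LNR}.

For Painlev\'e IV, the asymptotics of the transcendents and their connection formulas were studied by Kitaev \cite{Ki} and Kapaev \cite{Ka}; see also \cite{IK,XXZ} for the Clarkson--McLeod solutions. Fourier-type expansions of the tau function on the two kinds of rays were proposed by Nagoya \cite{Na} and by Bonelli, Lisovyy, Maruyoshi, Sciarappa and Tanzini \cite{BLMST}. To our knowledge, the constants that relate these expansions have not been determined.

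We determine them here, including the dependence on $m$ and the numerical factor. The dependence on the monodromy data and on $m$ is found by the action integral method of \cite{BIP,ILP,IP2}. As in \cite{XZZ}, the differential identity involves auxiliary functions read off from the solution of the linear system. The usual way to fix the numerical factor is to insert an explicit solution, but the explicit solutions of \eqref{PIV} are degenerate on one kind of ray or the other. We use instead the cubic folding transformation of Tsuda, Okamoto and Sakai \cite{TOS}. It rotates $t$ by $\pi/4$ and so gives an algebraic equation for the unknown number.

\subsection{Main results}

In Section \ref{s:lax} we attach to each solution eight monodromy coordinates $X_l,Y_l$, $l\in\mathbb Z/4\mathbb Z$. They are polynomials in the Stokes multipliers and satisfy
\begin{equation}\label{rec}
X_{l-1}X_l=1-Y_l,\qquad Y_lY_{l+1}=\prod_{j=1}^3\bigl(1-X_l\,e^{-2\pi i(-1)^lm_j}\bigr).
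\end{equation}
We call a solution \emph{generic} if none of these numbers lies in $(-\infty,0]$. For each $m$ this holds for an open dense set of initial data. For a generic solution we write
\begin{equation}\label{nuom}
X_l=e^{2\pi i\nu_l},\qquad Y_l=e^{-2\pi i\omega_l},\qquad |\re\nu_l|<\tfrac12,\quad|\re\omega_l|<\tfrac12 .
\end{equation}
Any one pair $(\nu_l,\omega_l)$ determines the solution, and \eqref{rec} gives the other pairs.

The first theorem defines the constants. It is a tau function version of asymptotic results of the kind found in \cite{Ka,Ki}. We include a proof because we need finer information from it.

\begin{thm}\label{t1}
Let $H$ be a generic solution of \eqref{PIV}. There are nonzero constants $C_k$, $k\in\mathbb Z/8\mathbb Z$, such that
\begin{align}
\tau(i^lt)&=C_{2l}\,t^{p_{2l}}\exp\Bigl(\frac{t^4}{108}-\frac{i\omega_lt^2}{2\sqrt3}\Bigr)(1+o(1)), &&t\to+\infty,\label{as0}\\
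\tau(i^lt)&=C_{2l+1}\,t^{p_{2l+1}}\exp\Bigl(\frac{\nu_lt^2}{2}\Bigr)(1+o(1)), &&t\to e^{\pi i/4}\infty.\label{as1}
\end{align}
The powers of $t$ take their principal values, and
\begin{equation}\label{pk}
p_{2l}=\tfrac32M-\tfrac13-\omega_l^2,\qquad p_{2l+1}=\tfrac12M-3\nu_l^2 .
\end{equation}
\end{thm}

Let $G$ be the Barnes $G$-function and $\zeta$ the Riemann zeta function, and put
\[
\G(x)=(2\pi)^{-x/2}G(1+x).
\]
Our main result gives the ratio of the constants on any two neighbouring rays, and hence on any two rays.

\begin{thm}\label{t2}
For every $m$, every generic solution and every $l$,
\begin{align}
\frac{C_{2l}}{C_{2l+1}}&=\Upsilon\;3^{-\frac32M-\frac14\omega_l^2}\;e^{2\pi i\nu_l\omega_l+\frac{\pi i}4\omega_l^2}\;
\frac{\G(\omega_l)}{\prod_{j=1}^3\G\bigl(\nu_l-(-1)^lm_j\bigr)},\label{main1}\\
\frac{C_{2l+2}}{C_{2l+1}}&=\overline\Upsilon\;3^{-\frac32M-\frac14\omega_{l+1}^2}\;e^{\frac{\pi i}2p_{2l+1}-2\pi i\nu_l\omega_{l+1}-\frac{\pi i}4\omega_{l+1}^2}\;
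\frac{\G(-\omega_{l+1})}{\prod_{j=1}^3\G\bigl((-1)^lm_j-\nu_l\bigr)},\label{main2}
\end{align}
where
\begin{equation}\label{Ups}
\Upsilon=3^{7/24}\exp\Bigl(2\zeta'(-1)-\frac{\pi i}{24}\Bigr).
\end{equation}
\end{thm}

\begin{rmk}
No non-resonance condition is imposed on $m$. The Barnes functions in \eqref{main1} are those that occur as coefficients in the expansions of \cite{BLMST,Na}. The only factor that couples the data of the two rays is the Fourier kernel $e^{2\pi i\nu_l\omega_l}$. Non-generic solutions are not treated in this paper.
\end{rmk}

\subsection{Applications}

Dividing \eqref{main1} by \eqref{main2}, we find that $Q_l=C_{2l}/C_{2l+2}$ is given by
\begin{equation}\label{Ql}
\begin{aligned}
Q_l={}&3^{\frac14(\omega_{l+1}^2-\omega_l^2)}\,
e^{\pi i\left(2\nu_l(\omega_l+\omega_{l+1})+\frac14(\omega_l^2+\omega_{l+1}^2)+\frac32\nu_l^2-\frac14M-\frac1{12}\right)}\\
&\times\frac{\G(\omega_l)}{\G(-\omega_{l+1})}\prod_{j=1}^3\frac{\G((-1)^lm_j-\nu_l)}{\G(\nu_l-(-1)^lm_j)} .
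\end{aligned}
\end{equation}
By \eqref{as0} with $l=0$ and $l=2$, this evaluates the total integral of the Hamiltonian over the real line.

\begin{col}
For a generic solution, with any path of integration that avoids the poles of $H$,
\[
\lim_{T\to+\infty}T^{\,\omega_0^2-\omega_2^2}\exp\Bigl(\int_{-T}^TH(t)\,dt+\frac{i(\omega_0-\omega_2)T^2}{2\sqrt3}\Bigr)=Q_0Q_1 .
\]
\end{col}

A full turn around infinity gives a functional equation for the Barnes function.

\begin{col}
If the numbers $\nu_l,\omega_l$, $l\in\mathbb Z/4\mathbb Z$, satisfy \eqref{rec} and \eqref{nuom}, then $Q_0Q_1Q_2Q_3=1$.
\end{col}

\begin{proof}
By Proposition \ref{p:diag} below, $(X_0,Y_0)$ are the coordinates of a solution. By \eqref{rec} its other coordinates are the given ones, so it is generic. Now use $C_8=C_0$.
\end{proof}

Section \ref{s:2} sets up the Riemann--Hilbert (RH) problem and the differential identity. Sections \ref{s:3} and \ref{s:4} carry out the Deift--Zhou analysis \cite{DZ,FIKN} on the rays $\arg t=\pi/4$ and $\arg t=0$. The theorems are proved in Section \ref{s:5}. Two classical model systems are recalled in the Appendix.

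\section{Model RH problem and the Painlev\'e IV system}\label{s:2}

\subsection{Lax pair and monodromy coordinates}\label{s:lax}

Write
\[
m_1=\tfrac13\theta_\infty+\theta_0,\qquad m_2=\tfrac13\theta_\infty-\theta_0,\qquad m_3=-\tfrac23\theta_\infty,
\]
so that $M=\frac23\theta_\infty^2+2\theta_0^2$. We denote the Pauli matrices by $\sigma_j$ and the standard basis of $\mathbb C^2$ by $e_1,e_2$. The Lax pair of Jimbo and Miwa \cite{JM} can be written as
\begin{equation}\label{lax}
\partial_z\Psi=\Bigl(\frac{z-t}2\sigma_3-V+\frac Az\Bigr)\Psi,\qquad
\partial_t\Psi=\Bigl(-\frac z2\sigma_3+V\Bigr)\Psi,
\end{equation}
where
\[
V=\begin{pmatrix}0&u\\v&0\end{pmatrix},\qquad A=\begin{pmatrix}a&b\\c&-a\end{pmatrix},\qquad a=-\theta_\infty-uv,\qquad a^2+bc=\theta_0^2 .
\]
Its compatibility condition is
\begin{equation}\label{sys}
u'=b-tu,\qquad v'=tv-c,\qquad b'=-2au,\qquad c'=2av .
\end{equation}
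The function $H=t(a+\frac13\theta_\infty)+uc+vb$ then satisfies
\begin{equation}\label{Hder}
H'=a+\tfrac13\theta_\infty,\qquad H''=uc-vb,\qquad H-tH'=uc+vb .
\end{equation}
These formulas imply \eqref{PIV}, and one more differentiation gives
\begin{equation}\label{third}
H'''=t(tH'-H)-6(H')^2+M .
\end{equation}
Conversely, a solution of \eqref{PIV} satisfies \eqref{third}. At a point where $\prod_j(H'-m_j)\neq0$, the relations \eqref{Hder} determine $V$ and $A$ up to conjugation by a diagonal matrix. So every solution arises from \eqref{sys}. The solutions of \eqref{sys} are meromorphic in $t$, and $\tau$ is entire \cite{Mi}.

Let $\Theta=\frac14z^2-\frac12tz$. The first equation in \eqref{lax} has a formal solution
\begin{equation}\label{formal}
\bigl(I+\Psi_1z^{-1}+\cdots\bigr)e^{\Theta\sigma_3}z^{-\theta_\infty\sigma_3},
\end{equation}
and substitution shows that
\begin{equation}\label{Psi1}
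u=(\Psi_1)_{12},\qquad v=-(\Psi_1)_{21},\qquad H=(\Psi_1)_{11}+m_3t .
\end{equation}
For $k\in\mathbb Z$, let $\psi_k$ be the vector solution that is asymptotic in $|\arg z-k\pi/2|<3\pi/4$ to the first column of \eqref{formal} if $k$ is odd, and to the second if $k$ is even. It is recessive on $\arg z=k\pi/2$, and it solves both equations \eqref{lax}. We have
\begin{equation}\label{stokes}
\psi_{k+1}=\psi_{k-1}+s_k\psi_k,\qquad \psi_{k+4}(e^{2\pi i}z)=e^{2\pi i(-1)^k\theta_\infty}\psi_k(z),
\end{equation}
with Stokes multipliers $s_k$ independent of $t$. Put
\[
Z_l=1+s_ls_{l+1},\qquad r_l=s_{l-1}+s_{l+1}+s_{l-1}s_ls_{l+1}.
\]
The monodromy coordinates are
\begin{equation}\label{XY}
X_l=Z_l\,e^{2\pi i(-1)^lm_3},\qquad Y_l=1-Z_{l-1}Z_l=-s_lr_l .
\end{equation}
They have period four, are unchanged by diagonal conjugation, and are holomorphic in the initial data.

We use two symmetries.
\begin{itemize}
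\item[(R)] Up to constant factors, the vectors $\sigma_1\psi_{k+1}(iz,it)$ are the canonical solutions belonging to $iH(it)$ and $-m$. The coordinates of $iH(it)$ are therefore $X_{l+1},Y_{l+1}$.
\item[(C)] The vectors $\overline{\psi_{-k}(\bar z,\bar t)}$ belong to $\overline{H(\bar t)}$ and $\overline m$. Its Stokes multipliers are $-\overline{s_{-k}}$, and its coordinates are $\overline{X_{-l-1}},\overline{Y_{-l}}$.
\end{itemize}
The monodromy around $z=0$ has determinant one and trace $2\cos2\pi\theta_0$. Computing the trace of its inverse in the basis $\psi_{-2},\psi_{-1}$, we get
\begin{equation}\label{trace}
2\cos2\pi\theta_0=e^{-2\pi i\theta_\infty}Z_0+e^{2\pi i\theta_\infty}(Z_{-1}+s_2r_0).
\end{equation}
Since $r_0r_1=Z_0(Z_{-1}+s_2r_0)-1$ and $Y_0Y_1=(Z_0-1)r_0r_1$, this gives the second relation in \eqref{rec} for $l=0$. The other values of $l$ follow from (R).

\subsection{Model RH problem}

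We work on the connected domain
\[
\D=\bigl\{(\nu,\omega,\theta_0,\theta_\infty)\in\mathbb C^4:\ |\re\nu|<\tfrac12,\ |\re\omega|<\tfrac12,\ \nu-m_j\notin\mathbb Z\text{ for all }j\bigr\}
\]
and consider solutions with $X_0=e^{2\pi i\nu}$ and $Y_0=e^{-2\pi i\omega}$. By \eqref{rec}, every generic solution is of this kind. Put $\mu=\nu-\frac13\theta_\infty$ and $\lambda_j=\nu-m_j$, that is,
\[
\lambda_1=\mu-\theta_0,\qquad \lambda_2=\mu+\theta_0,\qquad\lambda_3=\mu+\theta_\infty .
\]
As $Y_0\ne0$, a diagonal conjugation gives
\begin{equation}\label{data}
s_0=1,\qquad Z_0=e^{2\pi i\lambda_3},\qquad r:=r_0=-e^{-2\pi i\omega}.
\end{equation}
Together with \eqref{stokes}--\eqref{trace}, this determines all the $s_k$ as holomorphic functions on $\D$. From \eqref{stokes},
\begin{equation}\label{rel}
\begin{aligned}
\psi_{-1}&=-\psi_0+\psi_1=-\psi_2+Z_0\psi_1,&\qquad \psi_{-2}&=-r\psi_1+Z_{-1}\psi_2,\\
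\psi_1&=\psi_0+\psi_{-1}=\psi_{-2}+Z_{-1}\psi_{-1},&\qquad \psi_2&=r\psi_{-1}+Z_0\psi_{-2}.
\end{aligned}
\end{equation}

\subsection*{RH problem for $\psi_k$}
Given a point of $\D$ and $t\in\mathbb C$, find vectors $\psi_k$, holomorphic on the Riemann surface of $\ln z$, with the following properties.
\begin{itemize}
\item[(1)] They satisfy \eqref{stokes}.
\item[(2)] As $z\to\infty$ they have the asymptotics described before \eqref{stokes}.
\item[(3)] The matrix $\Psi=(\psi_1,\psi_0)$ has determinant one, and $\partial_z\Psi\,\Psi^{-1}$ has a simple pole at $0$ whose residue has eigenvalues $\pm\theta_0$.
\end{itemize}

The next lemma takes care of the origin for every $\theta_0$.

\begin{lem}\label{l:origin}
Let $\hat\psi_2,\hat\psi_{-2}$ be independent solutions, near $z=0$, of a $2\times2$ system with a simple pole whose residue has eigenvalues $\pm\theta_0$. Suppose that $\hat\psi_2(e^{2\pi i}z)=e^{2\pi i\theta_\infty}\hat\psi_{-2}(z)$. Then, for a solution of the RH problem, $(\psi_2,\psi_{-2})(\hat\psi_2,\hat\psi_{-2})^{-1}$ is holomorphic at $0$.
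\end{lem}

\begin{proof}
Since $r\neq0$, the vectors $\psi_{\pm2}$ are independent. The monodromy matrices of the two pairs have the same first column $e^{2\pi i\theta_\infty}e_2$, the same trace and the same determinant. So they are equal, and they are not scalar.

We may assume $\re\theta_0\ge0$. Each pair has the form $P(z)z^{\theta_0\sigma_3}z^EC$, with $P$ holomorphic and invertible and $C$ constant. Here $E=0$ if $2\theta_0\notin\mathbb Z$, and $E=e_1e_2^T$ otherwise. The quotient of the two matrices $C$ commutes with $e^{2\pi i\theta_0\sigma_3}e^{2\pi iE}$. It is therefore diagonal in the first case and a combination of $I$ and $E$ in the second. In both cases its conjugate by $z^{\theta_0\sigma_3}z^E$ is holomorphic.
\end{proof}

By the lemma and Liouville's theorem, the RH problem has at most one solution. The same argument shows that a solution which exists for $t$ in an open set satisfies \eqref{lax}, and so yields a solution of \eqref{sys}.

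\subsection{Differential identity}

For $2\theta_0\notin\mathbb Z$, split $\psi_2$ into Frobenius solutions,
\begin{equation}\label{rho}
\psi_2(z)=\sum_\pm\Gamma(\mp2\theta_0)\,(e^{-\pi i}z)^{\pm\theta_0}\bigl(\mathbf g_\pm+O(z)\bigr),\qquad\text{and put}\qquad
\rho=\frac{(\mathbf g_+)_2}{(\mathbf g_-)_2}.
\end{equation}
By \eqref{lax}, $A\mathbf g_\pm=\pm\theta_0\mathbf g_\pm$ and $\mathbf g_\pm'=V\mathbf g_\pm$. Hence $\rho'/\rho=2\theta_0/q$, where $q=c/v$. Up to scaling, $q$ is the usual Painlev\'e IV transcendent. From now on $d$ denotes the differential on $\D$ at fixed $t$.

\begin{pro}\label{p:id}
For a holomorphic family of solutions with $v,c,\rho\not\equiv0,\infty$, the one-form
\begin{equation}\label{Om}
\Omega=-a\,d\ln q+\tfrac12\,da+\theta_\infty\,d\ln v+\theta_0\,d\ln\rho+\tfrac t2\,dH
\end{equation}
satisfies $\partial_t\Omega=dH$. Thus $d\ln\tau-\Omega$ is independent of $t$.
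\end{pro}

\begin{proof}
Regard $H$ as a function of $t,q,a,\theta_0,\theta_\infty$:
\[
H=t\bigl(a+\tfrac13\theta_\infty\bigr)-(a+\theta_\infty)q+\frac{\theta_0^2-a^2}{q}.
\]
With subscripts for partial derivatives, \eqref{sys} gives $H'=H_t$ and
\begin{equation}\label{ham}
a'=qH_q,\qquad(\ln q)'=-H_a,\qquad(\ln v)'=H_{\theta_\infty}+\tfrac23t,\qquad(\ln\rho)'=H_{\theta_0}.
\end{equation}
Therefore
\begin{align*}
\partial_t\Omega&=-H_q\,dq+a\,dH_a+\theta_\infty\,dH_{\theta_\infty}+\theta_0\,dH_{\theta_0}+\tfrac12\,d(qH_q+tH_t+H)\\
&=\tfrac12\,d\bigl(tH_t+qH_q+2aH_a+2\theta_\infty H_{\theta_\infty}+2\theta_0H_{\theta_0}\bigr)-\tfrac12\,dH .
\end{align*}
If $t,q$ have weight one and $a,\theta_0,\theta_\infty$ weight two, then $H$ is homogeneous of weight three. So the last bracket equals $3H$.
\end{proof}

\section{Asymptotic analysis as $t\to e^{\pi i/4}\infty$}\label{s:3}

In this section and the next, all contours and discs are fixed in the plane of $\eta=z/t$. All estimates are locally uniform on $\D$. They remain valid when $t^2$ moves a distance at most one from its ray. By Cauchy's inequalities, the resulting asymptotic series may be differentiated in $t$ and in the parameters.

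\subsection{Global parametrix}

Cut the $z$-plane along the four rays $t+i^k\mathbb R_+$, the negative real axis and the negative imaginary axis, and take $|\arg z|<\pi$. To each of the five regions we attach a pair of solutions:
\begin{center}
\begin{tabular}{ll}
$-\pi/2<\arg(z-t)<0$: & $(\psi_{-1},\psi_0)$,\\
$0<\arg(z-t)<\pi/2$: & $(\psi_1,\psi_0)$,\\
$\pi/2<\arg(z-t)<\pi$: & $(\psi_1,\psi_2)$,\\
$-\pi<\arg z<-\pi/2$: & $(\psi_{-1},\psi_{-2})$,\\
the remaining L-shaped region: & $(\psi_{-1},\psi_2)$.
\end{tabular}
\end{center}
Let $\Delta=e^\Theta z^\mu(z-t)^{-\lambda_3}$. We approximate $\psi_k$ by
\[
\psi_k^\infty=\Delta\, e_1\quad(k\text{ odd}),\qquad \psi_k^\infty=\Delta^{-1}e_2\quad(k\text{ even}),
\]
where in $\psi_k^\infty$ the branch is $|\arg(z-t)-k\pi/2|\le\pi/2$.

In every region the true pair and its approximation have the same determinant. It is $Z_0=e^{2\pi i\lambda_3}$ in the L-shaped region and $1$ elsewhere. Adjacent regions share one solution, which is recessive on their common boundary. On the negative real axis this is $\psi_2(e^{\pi i}x)=e^{2\pi i\theta_\infty}\psi_{-2}(e^{-\pi i}x)$, and $\psi_{\pm2}^\infty$ satisfy the same relation.

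\subsection{Local parametrices}

Near $z=t$ we use the parabolic cylinder solutions $\phi_k$ of the Appendix, with
\[
\lambda=-\lambda_3,\qquad \beta=\frac{i\sqrt{2\pi}}{\Gamma(\lambda_3)},\qquad\gamma=\frac{i\,\Gamma(1+\lambda_3)}{\sqrt{2\pi}} .
\]
By \eqref{pc}, their Stokes multipliers are $h_0=1=s_0$ and $h_1=Z_0-1=s_1$. Hence the vectors
\[
\hat\psi_k=\bigl(e^{-t^2/4}z^\mu\bigr)^{\sigma_3}\phi_k(z-t),\qquad -1\le k\le2,
\]
satisfy the same linear relations as the $\psi_k$.

Near $z=0$ we use the confluent hypergeometric solutions $W_0,W_\pm$ of the Appendix in the variable $\xi=-2\Theta=z(t-z/2)$, with
\[
\hat c=\frac{2\pi i}{r\,\Gamma(\lambda_1)\Gamma(\lambda_2)},\qquad \hat b=-\frac{\lambda_1\lambda_2}{\hat c}.
\]
By \eqref{wh}, $W_+-W_-=rW_0$. With $F=(t-z)^{-\lambda_3}(t-z/2)^{-\mu}$, set
\[
\hat\psi_{-1}=e^{\pi i\lambda_3}F^{\sigma_3}W_0,\qquad\hat\psi_{\pm2}=e^{\pm\pi i\lambda_3}F^{\sigma_3}W_\pm .
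\]
Then $\hat\psi_2=r\hat\psi_{-1}+Z_0\hat\psi_{-2}$, as in \eqref{rel}. Since $\lambda_3-\mu=\theta_\infty$, Lemma \ref{l:origin} applies to $\hat\psi_{\pm2}$. On the boundary of each of the two discs, the leading term of $\hat\psi_k$ is $\psi_k^\infty$.

\subsection{Final transformation}\label{s:final}

Let $\Xi=t^{\nu-\mu}$. In the region with the pair $(\psi_j,\psi_k)$ put
\begin{equation}\label{R}
R=\Xi^{\sigma_3}(\psi_j,\psi_k)\,(\psi_j^\infty,\psi_k^\infty)^{-1}\,\Xi^{-\sigma_3},
\end{equation}
with $\hat\psi$ in place of $\psi^\infty$ inside the discs. Then $R$ is holomorphic in the discs, and
\[
R=I+R_1\eta^{-1}+O(\eta^{-2}),\qquad\eta\to\infty .
\]

Consider a cut outside the discs, with shared solution $\psi_k$. Across it, the other solution is multiplied by a constant and shifted by a constant multiple of $\psi_k$. Its approximation is only multiplied by a constant, and this is the same constant because the determinants agree. So the jump of $R$ is $I+\mathrm{const}\cdot\mathbf f\mathbf f^T\sigma_2$ with $\mathbf f=\Xi^{\sigma_3}\psi_k^\infty$. It is $I+O(e^{-\varepsilon|t|^2(1+|\eta|^2)})$ for some $\varepsilon>0$.

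On the two circles the jumps have complete asymptotic expansions. Their diagonal entries are series in $t^{-2}$ that start with $1$. Their upper $(+)$ and lower $(-)$ entries are series in $t^{-2}$ multiplied by
\[
\epsilon_\pm=t^{-1}\bigl(t^{2\nu}e^{-t^2/2}\bigr)^{\pm1}\quad\text{around }\eta=1,\qquad
\delta_\pm=t^{-2\mp4\nu}\quad\text{around }\eta=0 .
\]
These four quantities tend to zero because $|\re\nu|<\frac12$. Thus $R$ solves a small norm RH problem. For large $t$ that problem has a unique solution, which is holomorphic in the parameters and has a complete expansion in $t^{-2},\epsilon_\pm,\delta_\pm$.

\subsection{Asymptotic behavior as $t\to e^{\pi i/4}\infty$}

\begin{pro}\label{p:diag}
For each point of $\D$ there is exactly one solution of \eqref{sys} with the data \eqref{data}, and it depends holomorphically on the point. Formula \eqref{as1} holds with $l=0$, $\nu_0=\nu$ and $p_1=\frac12M-3\nu^2$, locally uniformly on $\D$. If $|\re\nu|$ is small and $2\theta_0\notin\mathbb Z$, then also
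\begin{equation}\label{diag}
\begin{gathered}
tH=\nu t^2+p_1+o(1),\qquad a=\mu+o(1),\\
v\sim-\gamma\,t^{-2\mu}e^{t^2/2},\qquad c\sim\hat c\,t^{2\mu+2\lambda_3},\qquad
\rho\sim\frac{\Gamma(\lambda_2)}{\Gamma(\lambda_1)}\,t^{2\theta_0}.
\end{gathered}
\end{equation}
\end{pro}

\begin{proof}
Reversing \eqref{R}, we obtain a solution of the RH problem for large $t$. This gives the first assertion.

By \eqref{Psi1}, $H=\nu t+t(R_1)_{11}$. In the Neumann series, each term of a diagonal entry contains equally many upper and lower off-diagonal factors. Hence $(R_1)_{11}$ is a series without constant term in
\[
t^{-2},\qquad \epsilon_-\delta_+=t^{-3-6\nu}e^{t^2/2},\qquad\epsilon_+\delta_-=t^{-3+6\nu}e^{-t^2/2}.
\]
Let $p_1$ be the coefficient of $t^{-2}$. For $n\ne0$, the function $t^{1+s}e^{nt^2/2}$ has a primitive of order $t^s$. So every other term contributes a constant plus $o(1)$ to $\int H\,dt$, and \eqref{as1} follows. The non-oscillating terms of order $t^0$ in \eqref{third} give $0=-2p_1-6\nu^2+M$.

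Now let $|\re\nu|$ be small. The residue at $\eta=1$ gives $(R_1)_{21}\sim\gamma\epsilon_-$, and $v=-\Xi^2t(R_1)_{21}$. Near the origin, $\psi_k=\Xi^{-\sigma_3}R\,\Xi^{\sigma_3}\hat\psi_k$, with $R(0)=I+O(t^{-1+2|\re\nu|})$ and $\Xi^2F(0)^2=t^{-4\nu}$. Therefore $a\to\mu$ and $c\sim\hat cF(0)^{-2}$. The formula for $\rho$ follows in the same way from \eqref{whzero}.
\end{proof}

\section{Asymptotic analysis as $t\to+\infty$}\label{s:4}

\subsection{The $g$-function and the contours}

Write $\eta=(w+1)^2/(3w)$ with $|w|>1$, and let
\begin{equation}\label{g}
g=\tfrac14\eta^{1/2}\bigl(\eta-\tfrac43\bigr)^{3/2}=\frac{\eta^2}4-\frac\eta2+\frac16+\frac1{27\eta}+O(\eta^{-2}).
\end{equation}
This function is holomorphic off $[0,\frac43]$, and $g_+=-g_-$ on that interval. It has a stationary point at $\eta=\frac13$. On the upper side this point corresponds to $w_0=e^{2\pi i/3}$, and
\[
g_+\bigl(\tfrac13\bigr)=-\frac i{4\sqrt3},\qquad g_+''\bigl(\tfrac13\bigr)=\frac{\kappa^2}2,\qquad\text{where }\ \kappa=3^{1/4}e^{\pi i/4}.
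\]
For $w=e^{s+i\varphi}$ we have $\re g=\frac19\sinh s\,(\cosh s\cos2\varphi-\cos\varphi)$. So the upper half-plane consists of three unbounded domains, adjacent to $(\frac43,\infty)$, $(\frac13,\frac43)$ and $(-\infty,\frac13)$. In them $\re g$ is positive, negative and positive, respectively.

Let $\Sigma_0=\frac43+i\mathbb R_+$, which lies in the middle domain. Let $\Sigma_1$ leave $\frac13$ at the angle $\pi/4$, stay in the middle domain to the left of $\Sigma_0$, and be eventually vertical. Let $\Sigma_2$ leave $\frac13$ at the angle $3\pi/4$, stay in the left domain, and be eventually horizontal. Cut the plane along these curves, their mirror images $\overline\Sigma_j$, and the rays $(-\infty,0)$ and $(\frac43,\infty)$. With $|\arg z|<\pi$, the pairs are:
\begin{center}
\begin{tabular}{ll}
the upper and lower quadrants to the right of $\frac43$: & $(\psi_{\pm1},\psi_0)$,\\
the region containing $(\frac13,\frac43)$: & $(\psi_1,\psi_{-1})$,\\
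the region between $\Sigma_1$ and $\Sigma_2$, and its mirror image: & $(\psi_{\pm1},\psi_{\pm2})$,\\
the region containing $(0,\frac13)$: & $(\psi_2,\psi_{-2})$.
\end{tabular}
\end{center}
The upper signs refer to the upper half-plane.

\subsection{Global parametrix}

Define
\[
N=\frac1{\sqrt{1-w^{-2}}}\begin{pmatrix}1&w^{-1}\\w^{-1}&1\end{pmatrix},\qquad
\chi=\frac{w-w_0}{1-ww_0},\qquad D=e^{\pi i/4}\,w^{-\theta_\infty}\chi^\omega ,
\]
with principal branches. The function $\chi$ maps $|w|>1$ onto the upper half-plane. It satisfies $\chi(w)\chi(1/w)=1$, $\chi(\pm1)=\pm1$ and $\chi(\infty)=e^{\pi i/3}$. Hence
\begin{equation}\label{Djump}
N_-=iN_+\sigma_1\ \text{ on }(0,\tfrac43),\qquad
D_+D_-=\begin{cases}i&\text{on }(\frac13,\frac43),\\ ie^{2\pi i\omega}=-i/r&\text{on }(0,\frac13).\end{cases}
\end{equation}
As $z\to\infty$ we have $De^{t^2g}\sim\Xi\,e^\Theta z^{-\theta_\infty}$, where in this section
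\[
\Xi=e^{\pi i/4+\pi i\omega/3}\,(t/3)^{\theta_\infty}e^{t^2/6}.
\]
Put
\[
\psi_{\rm odd}=\Xi^{-\sigma_3}Ne_1\,De^{t^2g},\qquad\psi_{\rm ev}=\Xi^{-\sigma_3}Ne_2\,D^{-1}e^{-t^2g}.
\]
We take $\psi_0^\infty=\psi_{\rm ev}$. For $\pm\operatorname{Im}\eta>0$ we take $\psi^\infty_{\pm1}=\psi_{\rm odd}$ and $\psi^\infty_{\pm2}=\psi_{\rm ev}$. We continue $\psi^\infty_{\pm1}$ analytically through $(\frac13,\frac43)$, and $\psi^\infty_{\pm2}$ through $(0,\frac13)$. By \eqref{Djump},
\[
\begin{aligned}
\psi^\infty_{-1}&=-\psi_{\rm ev},&\quad\psi^\infty_{-2}&=-r\psi_{\rm odd}&\quad&\text{for }\operatorname{Im}\eta>0,\\
\psi^\infty_1&=\psi_{\rm ev},&\quad\psi^\infty_2&=r\psi_{\rm odd}&\quad&\text{for }\operatorname{Im}\eta<0 .
\end{aligned}
\]
These are the relations \eqref{rel} with the recessive terms dropped. On the negative axis $D_-/D_+=e^{2\pi i\theta_\infty}$, in agreement with \eqref{stokes}. So again each pair has the same determinant as its approximation, and adjacent regions share a recessive solution.

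\subsection{Local parametrices}

Let $\mathbf n=D^{-1}Ne_2$.

\emph{The point $\frac43$.} The function $f=(\frac32g)^{2/3}$ is a local coordinate, and $\mathbf n=f^{-1/4}\mathbf n_0+f^{1/4}\mathbf n_1$ with $\mathbf n_0,\mathbf n_1$ holomorphic in $\eta$. For $k=0,\pm1$ set
\[
\hat\psi_k=2\sqrt\pi\;\Xi^{-\sigma_3}\bigl(t^{1/3}F_k(t^{4/3}f)\,\mathbf n_0-t^{-1/3}F_k'(t^{4/3}f)\,\mathbf n_1\bigr),
\]
where $F_0=\Ai$ and $F_{\pm1}(x)=\mp e^{\mp2\pi i/3}\Ai(e^{\mp2\pi i/3}x)$. Since $F_1-F_{-1}=F_0$, these vectors satisfy the required relation.

\emph{The point $0$.} Continue $\mathbf n$ and $g$ from the upper half-plane. Then $\mathbf n=g^{-1/2}(\tilde{\mathbf n}_0+g\,\tilde{\mathbf n}_1)$ with $\tilde{\mathbf n}_0,\tilde{\mathbf n}_1$ holomorphic in $\eta$. These two vectors are independent, because $\det(\psi_2^\infty,\psi_{-2}^\infty)$ is a nonzero constant. With the modified Bessel function $K_{2\theta_0}$, set
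\begin{equation}\label{bes}
\hat\psi_2=t\sqrt{2/\pi}\;\Xi^{-\sigma_3}\bigl(K_{2\theta_0}(t^2g)\,\tilde{\mathbf n}_0-gK'_{2\theta_0}(t^2g)\,\tilde{\mathbf n}_1\bigr),\qquad
\hat\psi_{-2}(z)=e^{-2\pi i\theta_\infty}\hat\psi_2(e^{2\pi i}z).
\end{equation}
As a function of $x^2$, the vector $(K_{2\theta_0}(x),xK'_{2\theta_0}(x))$ solves a system with a simple pole and exponents $\pm\theta_0$. Since $g^2$ is a local coordinate, Lemma \ref{l:origin} applies.

On the circles around $0$ and $\frac43$, the expansions of the Airy and Bessel functions show that $\hat\psi_k$ has the leading term $\psi_k^\infty$, with corrections in powers of $t^{-2}$.

\emph{The point $\frac13$.} Continue $w$, $g$ and $N$ from the upper half-plane. Define $\xi$ by $\xi^2/4=t^2(g-g_+(\frac13))$ and $\xi\sim\kappa(z-t/3)$. The curves $\overline\Sigma_1,\Sigma_1,\Sigma_2,\overline\Sigma_2$ leave $\xi=0$ in the directions $\arg\xi=0,\frac\pi2,\pi,\frac{3\pi}2$. We use the parabolic cylinder solutions with
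\[
\lambda=\omega,\qquad\beta=\frac{Z_0\,e^{\pi i\omega}\,\Gamma(1+\omega)}{\sqrt{2\pi}},\qquad\gamma=\frac\omega\beta .
\]
By \eqref{pc}, $h_1=Z_0$ and $1+h_1h_2=-1/r$. Since $Z_{-1}Z_0=1+r$, this gives $h_2=-Z_{-1}/r$. The function $S=D\,\xi^{-\omega}e^{t^2g_+(1/3)}$ is holomorphic and nonzero near $\frac13$. Set
\[
(\hat\psi_{-1},\hat\psi_1,\hat\psi_2,\hat\psi_{-2})=\Xi^{-\sigma_3}NS^{\sigma_3}\,(-\phi_0,\ \phi_1,\ \phi_2,\ -r\phi_3)(\xi).
\]
These vectors satisfy the relations \eqref{rel} among $\psi_{\pm1},\psi_{\pm2}$, and on the circle their leading terms are the $\psi_k^\infty$.

At $\eta=\frac13$ we have $d\chi/dz=1/t$, so that $\chi/\xi=1/(\kappa t)$ there. Also $Z_0w_0^{-2\theta_\infty}=e^{2\pi i\nu}$. Hence the values $\A=\beta S^2$ and $\B=\gamma S^{-2}$ at this point are
\begin{equation}\label{AB}
\A=\frac{i\,\Gamma(1+\omega)}{\sqrt{2\pi}}\;e^{2\pi i\nu+\pi i\omega/2}\,\bigl(\sqrt3\,t^2\bigr)^{-\omega}e^{-it^2/(2\sqrt3)},\qquad\B=\frac\omega\A .
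\end{equation}

\subsection{Asymptotic behavior as $t\to+\infty$}

Define $R$ by \eqref{R}. As in Section \ref{s:final}, it is holomorphic in the three discs, and its jumps off the circles are exponentially close to $I$. On the circles the jumps have complete expansions in $t^{-2}$, $\A/t$ and $\B/t$. These tend to zero since $|\re\omega|<\frac12$. So $R$ solves a small norm problem and has an expansion of the same kind. The terms of first order come from the residue at $\frac13$:
\begin{equation}\label{R1}
tR_1=\frac1\kappa\,N(w_0)\begin{pmatrix}0&-\A\\\B&0\end{pmatrix}N(w_0)^{-1}+O\bigl(t^{-1+4|\re\omega|}\bigr).
\end{equation}

\begin{pro}\label{p:real}
The solution of Proposition \ref{p:diag} satisfies \eqref{as0} with $l=0$, $\omega_0=\omega$ and some holomorphic function $p_0$, locally uniformly on $\D$. Moreover, as $t\to+\infty$,
\begin{gather}
H=\frac{t^3}{27}-\frac{i\omega t}{\sqrt3}+\frac{\A+\B}{\kappa^3}+O\bigl(t^{-1+4|\re\omega|}\bigr),\label{Hreal}\\
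v\sim-ie^{2\pi i\omega/3}\,(t/3)^{1+2\theta_\infty}e^{t^2/3},\qquad\rho\sim(t/3)^{6\theta_0}\quad(2\theta_0\notin\mathbb Z).\label{vreal}
\end{gather}
\end{pro}

\begin{proof}
The estimates hold uniformly for all large $t$ that are not poles of the solution, so there are no large poles on the ray. As $\eta\to\infty$,
\[
w^{-\theta_\infty}=(3\eta)^{-\theta_\infty}\Bigl(1+\frac{2\theta_\infty}{3\eta}+\cdots\Bigr),\qquad
\chi^\omega=e^{\pi i\omega/3}\Bigl(1-\frac{i\omega}{\sqrt3\,\eta}+\cdots\Bigr).
\]
With \eqref{Psi1} and \eqref{g}, this gives
\begin{equation}\label{Hv}
H=\frac{t^3}{27}-\frac{i\omega t}{\sqrt3}+t(R_1)_{11},\qquad v=-\Xi^2\,t\bigl(\tfrac13+(R_1)_{21}\bigr).
\end{equation}
Formula \eqref{Hreal} follows from \eqref{R1} and $w_0-w_0^{-1}=\kappa^2$. Let $p_0$ be the coefficient of the non-oscillating term $t^{-2}$ in $(R_1)_{11}$. Integrating term by term, as in Proposition \ref{p:diag}, we obtain \eqref{as0}.

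It remains to find $\rho$. The two Frobenius series in $2K_{2\theta_0}(x)$ start with $\Gamma(\mp2\theta_0)(x/2)^{\pm2\theta_0}$, and $(t^2g/2)^2\sim-t^3z/27$ as $z\to0$. By \eqref{bes}, the vectors $\mathbf g_\pm$ equal, up to a common scalar factor,
\[
(t/3)^{\pm3\theta_0}\,\Xi^{-\sigma_3}R(0)\bigl(\tilde{\mathbf n}_0(0)\mp2\theta_0t^{-2}\,\tilde{\mathbf n}_1(0)\bigr).
\]
Here $\tilde{\mathbf n}_0(0)$ is a nonzero multiple of $(-1,1)^T$, and $R(0)\to I$. This proves \eqref{vreal}.
\end{proof}

\section{Proof of main theorems}\label{s:5}

\subsection{Proof of Theorem \ref{t1}}

By (R) and Propositions \ref{p:diag} and \ref{p:real}, only the value of $p_0$ is missing. We get it from the expansion of $\Omega$ as $t\to+\infty$, which is also needed for Theorem \ref{t2}.

Take a point of $\D$ with $\re\nu=\re\omega=0$ and $2\theta_0\notin\mathbb Z$. A holomorphic function or one-form that vanishes at all such points vanishes on $\D$. Normalize $\tau$ holomorphically near this point. Each term of our expansions is a power of $t$, possibly times $\ln t$, times an integer power of the oscillating factor $t^{-2\omega}e^{-it^2/(2\sqrt3)}$. We write $\langle\,\cdot\,\rangle$ for the sum of the terms that do not contain this factor.

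By \eqref{sys} and \eqref{Hv}, $q=t-v'/v=\frac t3+O(1)$. Define $x$ and $y$ by
\[
q=\tfrac t3\,e^{-3x/t},\qquad a=\tfrac{t^2}9+\tfrac t3\,y .
\]
Both are bounded and have complete expansions. The first equation in \eqref{ham} reads $a'=(a^2-\theta_0^2)/q-(a+\theta_\infty)q$, that is,
\begin{equation}\label{aprime}
\tfrac29\,t+\tfrac t3\,y'=\tfrac{t^2}9(2x+y)+t\bigl(xy+\tfrac13y^2-\tfrac13\theta_\infty\bigr)+O(1).
\end{equation}
We find $y$ by differentiating \eqref{Hreal}, and then $x$ from the terms of order $t^2$ in \eqref{aprime}:
\[
y=\frac{\B-\A}\kappa+O(t^{-1}),\qquad x=\frac{e^{\pi i/3}\A-e^{-\pi i/3}\B}\kappa+O(t^{-1}).
\]
So, up to $o(1)$,
\[
\langle xy\rangle=\frac\omega{\kappa^2},\qquad\langle y^2\rangle=-\frac{2\omega}{\kappa^2},\qquad
\langle y\,dx\rangle=\frac{d\omega}{2\kappa^2}+\omega\,d\ln\A-\tfrac12\,d\omega .
\]
The non-oscillating terms of order $t$ in \eqref{aprime} now give
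\[
\langle t(2x+y)\rangle=2-3\omega\kappa^{-2}+3\theta_\infty+o(1).
\]
Since $-a\,d\ln q+\frac12da=\frac t6\,d(2x+y)+y\,dx$, we conclude that
\begin{equation}\label{Omreal}
\langle\Omega\rangle=-\frac{it^2}{2\sqrt3}\,d\omega+\omega\,d\ln\A+\theta_\infty\,d\ln v+\theta_0\,d\ln\rho+\tfrac12\,d(\theta_\infty-\omega+p_0)+o(1),
\end{equation}
where $v$ and $\rho$ are replaced by their leading terms \eqref{vreal}.

By Proposition \ref{p:id}, the coefficients of $\ln t$ in $\langle\Omega\rangle$ and in $d\ln\tau$ agree. Hence
\[
dp_0=-2\omega\,d\omega+2\theta_\infty\,d\theta_\infty+6\theta_0\,d\theta_0=d\bigl(\tfrac32M-\omega^2\bigr).
\]
At $\omega=0$ we have $\B=0$, so no negative powers of the oscillating factor occur. Then $\langle H\rangle=t^3/27+p_0/t+\cdots$ is itself a formal solution of \eqref{PIV}. The terms of order $t^2$ give $\frac4{81}=-\frac4{27}p_0+\frac29M$, that is, $p_0=\frac32M-\frac13$. This proves \eqref{pk}. \hfill$\square$

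\subsection{Proof of Theorem \ref{t2}}

\paragraph{Step 1: dependence on the parameters.}
Let $\Omega_0$ and $\Omega_1$ be the constant terms of $\Omega$ on the rays $\arg t=0$ and $\arg t=\pi/4$. By Proposition \ref{p:id},
\[
d\ln(C_0/C_1)=\Omega_0-\Omega_1 .
\]
We use the identity \cite[\S5.17]{DLMF}
\[
x\,d\ln\Gamma(1+x)=d\ln\G(x)+\tfrac12\,d(x^2+x).
\]
From \eqref{Omreal}, \eqref{AB} and \eqref{vreal},
\[
\Omega_0=d\Bigl[\ln\G(\omega)+\tfrac34M+\tfrac12\theta_\infty+\tfrac{\pi i}4\omega^2-\bigl(\tfrac14\omega^2+\tfrac32M\bigr)\ln3\Bigr]+2\pi i\bigl(\omega\,d\nu+\tfrac13\theta_\infty\,d\omega\bigr).
\]
From \eqref{Om} and \eqref{diag}, with $r=-e^{-2\pi i\omega}$,
\begin{align*}
\Omega_1&=\mu\,d\ln\bigl(r\,\Gamma(\lambda_1)\Gamma(\lambda_2)\Gamma(1+\lambda_3)\bigr)+\theta_\infty\,d\ln\Gamma(1+\lambda_3)+\theta_0\,d\ln\frac{\Gamma(\lambda_2)}{\Gamma(\lambda_1)}+\tfrac12\,d(\mu+p_1)\\
&=\sum_j\lambda_j\,d\ln\Gamma(1+\lambda_j)-\tfrac32\,d\mu+\tfrac12\,dp_1-2\pi i\mu\,d\omega\\
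&=d\Bigl[\sum_j\ln\G(\lambda_j)+\tfrac34M+\tfrac12\theta_\infty\Bigr]-2\pi i\mu\,d\omega .
\end{align*}
In the last line we used $\sum\lambda_j=3\nu$ and $\sum\lambda_j^2=3\nu^2+M$. Since $\mu+\frac13\theta_\infty=\nu$, the terms outside the square brackets contribute $2\pi i\,d(\nu\omega)$ to $\Omega_0-\Omega_1$. The domain $\D$ is connected. So \eqref{main1} holds for $l=0$ with an absolute constant $\Upsilon\ne0$.

Next apply this formula to $\overline{H(\bar t)}$. By (C), its parameters are $-\overline{\nu_{-1}}$ and $-\overline{\omega_0}$. By \eqref{as1} with $l=-1$, as $t\to e^{-\pi i/4}\infty$,
\[
\tau(t)\sim C_-\,t^{p_{-1}}e^{-\nu_{-1}t^2/2},\qquad C_-=e^{\pi ip_{-1}/2}C_{-1}.
\]
Taking complex conjugates, we obtain
\begin{equation}\label{minus}
\frac{C_0}{C_-}=\overline\Upsilon\;3^{-\frac32M-\frac14\omega_0^2}\,e^{-2\pi i\nu_{-1}\omega_0-\frac{\pi i}4\omega_0^2}\,\frac{\G(-\omega_0)}{\prod_j\G(-\nu_{-1}-m_j)} .
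\end{equation}
This is \eqref{main2} for $l=-1$. By (R), both formulas hold for all $l$. It remains to find $\Upsilon$.

\paragraph{Step 2: the modulus of $\Upsilon$.}
We use the symmetric form of Painlev\'e IV \cite{NY},
\begin{equation}\label{sym}
f_j'=f_j(f_{j+1}-f_{j+2})+\alpha_j,\qquad f_0+f_1+f_2=t,\qquad j\in\mathbb Z/3\mathbb Z,
\end{equation}
with $(\alpha_0,\alpha_1,\alpha_2)=(1-2\theta,\theta,\theta)$. The function
\begin{equation}\label{Hf}
H=f_0f_1f_2+\theta(f_1-f_2)
\end{equation}
satisfies $H'=f_1f_2$ and
\[
H''=f_2(H'+\theta)-f_1(H'-\theta),\qquad tH'-H=f_2(H'+\theta)+f_1(H'-\theta).
\]
So it solves \eqref{PIV} with $m=(\theta,-\theta,0)$.

Take $\theta=\frac13$. Then \eqref{sym} is cyclically symmetric, and we get three solutions
\[
H_j=f_0f_1f_2+\tfrac13(f_{j+1}-f_{j+2})
\]
with $M=\frac29$. Put $K=H_0+H_1+H_2-t^3/9$, and let $E_2,E_3$ be the elementary symmetric functions of the three numbers $f_j-t/3$. From \eqref{sym},
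\[
K'=E_2,\qquad tK'-K=-3E_3,\qquad K''=-\sum_jf_j^2(f_{j+1}-f_{j+2}).
\]
Thus $(K'')^2$ is the discriminant $-4E_2^3-27E_3^2=-4(K')^3-3(tK'-K)^2$. Since $\bar\kappa^4=-3$, it follows that $K(t)=\bar\kappa\tilde H(\bar\kappa t)$, where $\tilde H$ solves \eqref{PIV} with $m=0$. This is the folding transformation of \cite{TOS}. With a suitable normalization of $\tilde\tau$,
\begin{equation}\label{fold}
\tau_0(t)\,\tau_1(t)\,\tau_2(t)=e^{t^4/36}\,\tilde\tau(\bar\kappa t).
\end{equation}

The initial values of \eqref{sym} at a fixed point form a copy of $\mathbb C^2$. By the formulas above, each of the four maps to the initial values of $H_0,H_1,H_2,\tilde H$ is polynomial and has dense image. By Proposition \ref{p:diag} and (R), no monodromy coordinate is constant on the set of solutions with given $m$. So all coordinates of the four solutions are nonconstant holomorphic functions on the complement of a curve in $\mathbb C^2$. Hence the four solutions are simultaneously generic for a dense set of initial values. We choose such values for which the parameters $(\nu,\omega)$ of $H_0$ satisfy $|\re\nu|<\frac16$ and $|\re\omega|<\frac16$.

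We now identify the parameters of the other three solutions. We have
\[
f_j-\tfrac t3=H_{j+2}-H_{j+1},\qquad H_j'=f_{j+1}f_{j+2}.
\]
By \eqref{Hreal}, each $f_j/t$ has a limit as $t\to+\infty$. These limits have sum $1$ and pairwise products $\frac19$, so they equal $\frac13$. Hence the three $H_j$ have the same $\omega$, and
\[
H_j'=\tfrac{t^2}9+\tfrac t3(H_{j+1}-H_{j+2})+O\bigl(t^{4|\re\omega|}\bigr).
\]
Their amplitudes therefore satisfy $-i\sqrt3\,\A_j=\A_{j+1}-\A_{j+2}$, which forces $\A_{j+1}=e^{-2\pi i/3}\A_j$. By \eqref{AB}, the parameters of $H_0,H_1,H_2$ are
\[
(\nu,\omega),\qquad(\nu-\tfrac13,\omega),\qquad(\nu+\tfrac13,\omega).
\]

The map $t\mapsto\bar\kappa t$ sends the rays $\arg t=0$ and $\arg t=\frac\pi4$ to the rays of argument $-\frac\pi4$ and $0$. Compare the two sides of \eqref{fold} on these rays by Theorem \ref{t1}. We find $\tilde\nu_{-1}=-\omega$ and $\tilde\omega_0=-3\nu$, and the constants satisfy
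\[
\prod_jC_0^{(j)}=\tilde C_-\,\bar\kappa^{-3\omega^2},\qquad\prod_jC_1^{(j)}=\tilde C_0\,\bar\kappa^{-9\nu^2-1/3}.
\]
Divide the first relation by the second. Insert \eqref{main1} for the three $H_j$ and \eqref{minus} for $\tilde H$. All factors that contain $\omega$ cancel, and we are left with
\[
\Upsilon^3\,\overline\Upsilon\;3^{-1-\frac92\nu^2}\,\frac{\G(3\nu)}{\prod_{j,k=-1}^1\G\bigl(\nu+\frac{j+k}3\bigr)}=\bar\kappa^{1/3}=3^{1/12}e^{-\pi i/12}.
\]
The multiplication formula for the Barnes function \cite{Va} reads, in our notation,
\[
\G(3\nu)=3^{\frac92\nu^2-\frac1{12}}\,e^{-8\zeta'(-1)}\prod_{j,k=-1}^1\G\Bigl(\nu+\frac{j+k}3\Bigr).
\]
Hence $\Upsilon^3\overline\Upsilon=3^{7/6}e^{8\zeta'(-1)-\pi i/12}$. This proves \eqref{Ups} up to sign.

\paragraph{Step 3: the argument of $\Upsilon$.}
Let $\theta_\infty=0$, and let $\theta_0=\theta>0$ be small. Consider the solution of \eqref{sys} with $V(0)=0$ and $A(0)=\theta\sigma_1$. It is invariant under (R) and (C). So all the $s_k$ are equal, and $\tau$, normalized by $\tau(0)=1$, is a real power series in $t^4$.

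At $t=0$, the first equation in \eqref{lax} is the system \eqref{whsys} in the variable $\xi=e^{\pi i}z^2/2$, with residue matrix $\frac\theta2\sigma_1$. Under this identification $\psi_{-1}=W_0$, $\psi_0=W_+$ and $\psi_{-2}=W_-$. By \eqref{wh}, $s_k=-2i\sin(\pi\theta/2)$. Hence
\[
X_l=2\cos\pi\theta-1\in(0,1),\qquad Y_l=1-X_l^2\in(0,1).
\]
The solution is generic, and $\nu,\omega$ are purely imaginary. As $\theta\to0$,
\begin{equation}\label{lim}
\nu\to0,\qquad\omega\to-i\infty,\qquad\nu\omega\to0 .
\end{equation}

We claim that $\tau>0$ on both rays. Since $\tau$ is real there, it suffices to show that $H$ has no poles on them.

We have $H(0)=H'(0)=H''(0)=0$. By uniqueness for \eqref{third}, $H$ is given by \eqref{Hf} with $f_j(0)=0$. Wherever $f_j$ vanishes, $f_j'=\alpha_j>0$. So $0<f_j<t$ for all $t>0$, and there is no pole on the positive axis.

On the diagonal $t^4<0$. Put $L=tH'-H$. Then $(H'')^2/t^2\ge0$ and $L^2/t^2\le0$, so \eqref{PIV} gives $|L|^2\le4|H'|\,|(H')^2-\theta^2|$. Thus $|L|\le3\theta^{3/2}$ as long as $|H'|\le\theta$. By \eqref{third}, $H$ and $H'$ are $O(\theta^2)$ for $|t|\le1$. For $|t|\ge1$ we use $(H/t)'=L/t^2$ and $H'=H/t+L/t$. They show that, as long as $|H'|\le\theta$,
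\[
|H'|\le O(\theta^2)+6\theta^{3/2}<\theta .
\]
By continuity this bound holds on the whole diagonal, which proves the claim.

It follows from \eqref{as0} and \eqref{as1} that $C_0>0$ and $e^{\pi ip_1/4}C_1>0$. Therefore $\arg(C_0/C_1)=\pi p_1/4\to0$ as $\theta\to0$. On the other hand \cite[\S5.17]{DLMF},
\[
\ln\G(x)=\bigl(\tfrac12x^2-\tfrac1{12}\bigr)\ln x-\tfrac34x^2+\zeta'(-1)+o(1),\qquad x\to-i\infty,
\]
so $\arg\bigl(e^{\pi i\omega^2/4}\G(\omega)\bigr)\to\pi/24$. With \eqref{lim}, formula \eqref{main1} now gives $\arg\Upsilon=-\pi/24$ modulo $2\pi$. This fixes the sign and proves \eqref{Ups}. \hfill$\square$

\appendix
\section{The parabolic cylinder and confluent hypergeometric models}

The following facts are the classical connection formulas \cite[\S\S12.2, 13.2]{DLMF}, written for systems.

\subsection*{The parabolic cylinder system}
Let $\beta\neq0$ and $\lambda=\beta\gamma$. The system
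\[
\partial_\xi\Phi=\begin{pmatrix}\xi/2&\beta\\\gamma&-\xi/2\end{pmatrix}\Phi
\]
has the formal solution
\[
\Bigl(I+\frac1\xi\begin{pmatrix}0&-\beta\\\gamma&0\end{pmatrix}+\cdots\Bigr)e^{\xi^2\sigma_3/4}\,\xi^{\lambda\sigma_3}.
\]
Its even coefficients are diagonal and its odd coefficients are off-diagonal. Let $\phi_k$ be the entire solution that is asymptotic in $|\arg\xi-k\pi/2|<3\pi/4$ to the first column for odd $k$, and to the second for even $k$. In terms of Weber's functions $D_\lambda$,
\[
\phi_0=\bigl(-\beta D_{-\lambda-1}(\xi),\,D_{-\lambda}(\xi)\bigr)^T,\qquad(\phi_{\pm1})_1=e^{\pm\pi i\lambda/2}D_\lambda(\mp i\xi).
\]
We have $\phi_{k+1}=\phi_{k-1}+h_k\phi_k$, where
\begin{equation}\label{pc}
h_0=\frac{i\sqrt{2\pi}}{\beta\,\Gamma(-\lambda)},\qquad h_1=\frac{\sqrt{2\pi}\,e^{-\pi i\lambda}\beta}{\Gamma(1+\lambda)},\qquad
1+h_0h_1=e^{-2\pi i\lambda},\qquad1+h_1h_2=e^{2\pi i\lambda}.
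\end{equation}

\subsection*{The confluent hypergeometric system}
Let $\hat c\ne0$ and $\hat b\hat c=\theta_0^2-\mu^2$, and write $\lambda_1=\mu-\theta_0$, $\lambda_2=\mu+\theta_0$. The system
\begin{equation}\label{whsys}
\partial_\xi W=\Bigl(-\frac12\sigma_3+\frac1\xi\begin{pmatrix}\mu&\hat b\\\hat c&-\mu\end{pmatrix}\Bigr)W
\end{equation}
has solutions
\[
W_0\sim\xi^\mu e^{-\xi/2}e_1\quad\bigl(|\arg\xi|<\tfrac{3\pi}2\bigr),\qquad
W_\pm\sim\xi^{-\mu}e^{\xi/2}e_2\quad\bigl(|\arg\xi\mp\pi|<\tfrac{3\pi}2\bigr),
\]
with complete expansions in $1/\xi$. In terms of Tricomi's function $U$, their second components are
\begin{align*}
(W_0)_2&=-\hat c\,\xi^{\theta_0}e^{-\xi/2}\,U(1-\lambda_1,1+2\theta_0,\xi),\\
(W_\pm)_2&=e^{\mp\pi i\lambda_2}\,\xi^{\theta_0}e^{\xi/2}\,U(\lambda_2,1+2\theta_0,e^{\mp\pi i}\xi).
\end{align*}
They satisfy
\begin{equation}\label{wh}
W_+-W_-=\frac{2\pi i}{\hat c\,\Gamma(\lambda_1)\Gamma(\lambda_2)}\,W_0,\qquad W_+(e^{2\pi i}\xi)=e^{-2\pi i\mu}W_-(\xi).
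\end{equation}
If $2\theta_0\notin\mathbb Z$ and $x=e^{-\pi i}\xi\to0$, then
\begin{equation}\label{whzero}
e^{\pi i\mu}(W_+)_2=\frac{\Gamma(-2\theta_0)}{\Gamma(\lambda_1)}\,x^{\theta_0}(1+O(x))+\frac{\Gamma(2\theta_0)}{\Gamma(\lambda_2)}\,x^{-\theta_0}(1+O(x)).
\end{equation}

\begin{thebibliography}{99}\small

\bibitem{BLMST} G. Bonelli, O. Lisovyy, K. Maruyoshi, A. Sciarappa and A. Tanzini, On Painlev\'e/gauge theory correspondence, \emph{Lett. Math. Phys.} 107 (2017), 2359--2413.

\bibitem{BIP} T. Bothner, A. Its and A. Prokhorov, On the analysis of incomplete spectra in random matrix theory through an extension of the Jimbo--Miwa--Ueno differential, \emph{Adv. Math.} 345 (2019), 483--551.

\bibitem{DIK} P. Deift, A. Its and I. Krasovsky, Asymptotics of the Airy-kernel determinant, \emph{Comm. Math. Phys.} 278 (2008), 643--678.

\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, \emph{Ann. of Math.} 137 (1993), 295--368.

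\bibitem{Eh} T. Ehrhardt, Dyson's constant in the asymptotics of the Fredholm determinant of the sine kernel, \emph{Comm. Math. Phys.} 262 (2006), 317--341.

\bibitem{FIKN} A. Fokas, A. Its, A. Kapaev and V. Novokshenov, \emph{Painlev\'e Transcendents: The Riemann--Hilbert Approach}, Amer. Math. Soc., 2006.

\bibitem{ILT} N. Iorgov, O. Lisovyy and Yu. Tykhyy, Painlev\'e VI connection problem and monodromy of $c=1$ conformal blocks, \emph{J. High Energy Phys.} 12 (2013), 029.

\bibitem{IK} A. Its and A. Kapaev, Connection formulae for the fourth Painlev\'e transcendent; Clarkson--McLeod solution, \emph{J. Phys. A} 31 (1998), 4073--4113.

\bibitem{ILP} A. Its, O. Lisovyy and A. Prokhorov, Monodromy dependence and connection formulae for isomonodromic tau functions, \emph{Duke Math. J.} 167 (2018), 1347--1432.

\bibitem{IP1} A. Its and A. Prokhorov, Connection problem for the tau-function of the sine-Gordon reduction of Painlev\'e-III equation via the Riemann--Hilbert approach, \emph{Int. Math. Res. Not.} (2016), 6856--6883.

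\bibitem{IP2} A. Its and A. Prokhorov, On some Hamiltonian properties of the isomonodromic tau functions, \emph{Rev. Math. Phys.} 30 (2018), 1840008.

\bibitem{JM} M. Jimbo and T. Miwa, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. II, \emph{Physica D} 2 (1981), 407--448.

\bibitem{Ka} A. Kapaev, Connection formulae for degenerated asymptotic solutions of the fourth Painlev\'e equation, arXiv:solv-int/9805011.

\bibitem{Ki} A. Kitaev, Self-similar solutions of the modified nonlinear Schr\"odinger equation, \emph{Theoret. and Math. Phys.} 64 (1985), 878--894.

\bibitem{Kr} I. Krasovsky, Gap probability in the spectrum of random matrices and asymptotics of polynomials orthogonal on an arc of the unit circle, \emph{Int. Math. Res. Not.} (2004), 1249--1272.

\bibitem{LNR} O. Lisovyy, H. Nagoya and J. Roussillon, Irregular conformal blocks and connection formulae for Painlev\'e V functions, \emph{J. Math. Phys.} 59 (2018), 091409.

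\bibitem{LR} O. Lisovyy and J. Roussillon, On the connection problem for Painlev\'e I, \emph{J. Phys. A} 50 (2017), 255202.

\bibitem{Mi} T. Miwa, Painlev\'e property of monodromy preserving deformation equations and the analyticity of $\tau$ functions, \emph{Publ. Res. Inst. Math. Sci.} 17 (1981), 703--721.

\bibitem{Na} H. Nagoya, Irregular conformal blocks, with an application to the fifth and fourth Painlev\'e equations, \emph{J. Math. Phys.} 56 (2015), 123505.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, https://dlmf.nist.gov.

\bibitem{NY} M. Noumi and Y. Yamada, Symmetries in the fourth Painlev\'e equation and Okamoto polynomials, \emph{Nagoya Math. J.} 153 (1999), 53--86.

\bibitem{Tr} C. Tracy, Asymptotics of a $\tau$-function arising in the two-dimensional Ising model, \emph{Comm. Math. Phys.} 142 (1991), 297--311.

\bibitem{TOS} T. Tsuda, K. Okamoto and H. Sakai, Folding transformations of the Painlev\'e equations, \emph{Math. Ann.} 331 (2005), 713--738.

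\bibitem{Va} I. Vardi, Determinants of Laplacians and multiple gamma functions, \emph{SIAM J. Math. Anal.} 19 (1988), 493--507.

\bibitem{XXZ} J. Xia, S.-X. Xu and Y.-Q. Zhao, Clarkson--McLeod solutions of the fourth Painlev\'e equation and the parabolic cylinder-kernel determinant, \emph{J. Differential Equations} 352 (2023), 249--307.

\bibitem{XZZ} S.-X. Xu, S.-Q. Zhao and Y.-Q. Zhao, On the Fredholm determinant of the confluent hypergeometric kernel with discontinuities, arXiv:2402.11214.

\end{thebibliography}

\end{document}
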